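\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{ethm}{Theorem}[section]
\newtheorem{eprop}[ethm]{Proposition}
\newtheorem{elem}[ethm]{Lemma}
\newtheorem{edefi}[ethm]{Definition}
\newtheorem{erem}[ethm]{Remark}
\newenvironment{eproof}{\noindent\emph{\textbf{Proof}}\\$\lhd$~}{~$\rhd$\par\medskip}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NRM}[1]{\Vert #1\Vert}
\newcommand{\SCA}[1]{\langle #1\rangle}

\begin{document}

\title{\sl Modified logarithmic Sobolev inequalities and the failure of complete entropic convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the modified logarithmic Sobolev inequality for a trace-symmetric quantum Markov semigroup does not imply its complete version. Coupling with an idle system of dimension $r$ divides the constant by at most $35+4\log r$. This order is attained by an ultracontractive semigroup on a free group factor, which satisfies Gross's inequality and has complete constant zero. On $n\times n$ matrices we construct semigroups whose ordinary constant is at least $1/3$ and whose complete constant is $O(1/\log\log n)$. Some of the proofs use matrix versions of the truncation and measure-capacity arguments attached to weak logarithmic Sobolev inequalities.
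\end{abstract}

\section{Introduction}

Exponential decay of entropy passes from classical Markov semigroups to their products, because one can condition on all variables but one. A quantum system cannot be conditioned on in this way, and tensorization has been a central difficulty in the theory of quantum logarithmic Sobolev inequalities (see \cite{OZ,KT,TPK,BDR}). To get around it, Gao, Junge and LaRacuente \cite{GJL} introduced the \emph{complete} inequality, which requires the same decay in the presence of an arbitrary idle system. This inequality tensorizes, and it yields concentration for matrix-valued observables (see \cite{Erc} for a recent account). It is thus important to know whether it is really stronger than the ordinary one.

We first fix the framework. Let $\cM$ be a von Neumann algebra with a normal faithful tracial state $\tau$, for instance the matrix algebra $M_n$ with its normalized trace. A \emph{Markov map} between two such algebras is a normal, unital, completely positive, trace-preserving map. A \emph{symmetric semigroup} $(P_t)_{t\ge0}$ is a semigroup of Markov maps on $\cM$ which is self-adjoint and strongly continuous on $L^2(\tau)$. Its spectral gap $\lambda$ is the best constant such that $\NRM{P_tx}_2\le e^{-\lambda t}\NRM{x}_2$ whenever $\tau(x)=0$.

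On $M_r\otimes\cM$ we still write $\tau$ for the normalized trace and $P_t$ for $\id\otimes P_t$, and likewise for other Markov maps. We denote by $E=\id\otimes\tau$ the conditional expectation onto $M_r\otimes1$. The notation $f>0$ means that $f$ is positive and invertible. For $f,g>0$ we set
$$
D(f|g)=\tau(f\log f-f\log g-f+g),\qquad \Ent(f)=D(f|Ef)=\tau(f\log f)-\tau(Ef\log Ef).
$$
The last expression makes sense for all $f\ge0$. The entropy production is
$$
I(f)=\liminf_{t\downarrow0}\frac{\Ent(f)-\Ent(P_tf)}{t}\in[0,+\infty].
$$
When $P_t=e^{-tL}$ with $L$ bounded and $f>0$, it equals $\tau(Lf\,\log f)$.

\begin{edefi}
For $r\ge1$, let $\alpha_r$ be the largest constant such that, for all $f>0$ in $M_r\otimes\cM$,
\begin{equation}\tag{{\bf MLSI}}
\alpha_r\,\Ent(f)\le I(f).
\end{equation}
The modified logarithmic Sobolev constant is $\alpha=\alpha_1$, and the complete constant is $\alpha_c=\inf_r\alpha_r$. The complete inequality, {\bf CMLSI}, holds if $\alpha_c>0$.
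\end{edefi}

We call the case $r=1$ the \emph{scalar} case, even when $\cM$ is not commutative. By Gronwall's lemma, $\alpha_r$ is also the best constant in $\Ent(P_tf)\le e^{-\alpha_rt}\Ent(f)$ for $f\ge0$. Linearizing at $f=1$ gives $\alpha_c\le\alpha\le2\lambda$.

Many lower bounds on $\alpha_c$ are known. Curvature conditions were used by Brannan, Gao and Junge \cite{BGJ1,BGJ2} and by Wirth and Zhang \cite{WZ}. Gao and Rouz\'e \cite{GR} proved that {\bf CMLSI} holds in finite dimension. Gao, Junge, LaRacuente and Li \cite{GJLL} bounded $1/\alpha_c$ by a mixing time in the completely positive order, which gives $\alpha_c\ge c\lambda/\log n$ on $M_n$. In the other direction, $\alpha_c<\alpha$ for the depolarizing semigroup of a qubit \cite{BGJ1}, but there the ratio is at most $2$.

These results leave open whether $\alpha>0$ implies $\alpha_c>0$, and whether $\alpha/\alpha_c$ is bounded by a universal constant on matrix algebras. We know of no earlier family of symmetric semigroups along which this ratio is unbounded.

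Our lower bound on $\alpha_r$ and our measure-capacity condition adapt ideas of Cattiaux, Gentil and Guillin \cite{CGG}. They measure the failure of a logarithmic Sobolev inequality by allowing a small remainder involving the supremum norm. They test such inequalities on pairs of nested sets, and they treat unbounded densities by truncation. In our setting their definition takes the following form.

\begin{edefi}
The semigroup satisfies a complete weak logarithmic Sobolev inequality, {\bf CWLSI}, with function $\beta:(0,1)\to(0,+\infty)$ if, for all $r\ge1$, $\kappa\ge1$, $s\in(0,1)$ and all $f>0$ in $M_r\otimes\cM$ such that $f\le\kappa Ef$,
\begin{equation}\tag{{\bf CWLSI}}
\Ent(f)\le\beta(s)\,I(f)+s\,\kappa\,\tau(f).
\end{equation}
\end{edefi}

A bounded $\beta$ corresponds to {\bf CMLSI}, while a spectral gap always gives $\beta(s)$ of order $\log(1/s)$ (Proposition~\ref{prop-poinc}). Our main result answers both questions in the negative, and identifies the worst possible dependence on $r$.

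\begin{ethm}\label{thm-main}
\begin{enumerate}
\item Every symmetric semigroup satisfies $\alpha_r\ge\alpha/(35+4\log r)$ for all $r\ge1$.
\item There is an ultracontractive symmetric semigroup on the free group factor $L(\mathbb F_\infty)$ which satisfies Gross's logarithmic Sobolev inequality and has $\alpha\ge1/3$, but for which $\alpha_r\le21/\log r$ for all $r\ge2$. In particular $\alpha_c=0$. Its optimal function in {\bf CWLSI} is of order $\log(1/s)$.
\item For $n=2^{16N+1}$ with $N\ge4$, there is a symmetric semigroup on $M_n$ with $\alpha\ge1/3$ and $\alpha_c\le C/\log\log n$, where $C$ is universal.
\end{enumerate}
\end{ethm}

Both examples use the noncommutativity of $\cM$. We do not decide whether $\alpha/\alpha_c$ is bounded for classical Markov chains.

We begin with some properties of relative entropy and a measure-capacity condition. In Section~\ref{sec-link} we derive matrix-valued inequalities from scalar ones, and prove the first statement. The two examples occupy Sections~\ref{sec-free} and~\ref{sec-mat}. The last section draws the consequences for tensorization and perturbation.

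\section{Matrix-valued logarithmic Sobolev inequalities}

\subsection{Some properties of relative entropy}

We use the following standard facts (see \cite{OP,PX}). One has $D\ge0$. A Markov map $\Phi$ is a contraction on every $L^p$, and satisfies the data processing and Jensen inequalities
$$
D(\Phi f|\Phi g)\le D(f|g),\qquad \Phi(\log g)\le\log\Phi(g).
$$
H\"older's inequality and the Riesz--Thorin and Stein interpolation theorems hold in the spaces $L^p(\tau)$. Finally, $t\mapsto\varphi(P_tf)$ is continuous in $L^2$ for self-adjoint $f$ and continuous $\varphi$, by polynomial approximation.

For $g>0$ define the scalar product
$$
\SCA{x,y}_g=\int_0^\infty\tau\big(x^*(g+u)^{-1}y(g+u)^{-1}\big)\,du,
$$
with norm $\NRM{\cdot}_g$. It is non-negative on pairs of positive elements, and $\SCA{g,y}_g=\tau(y)$. The next lemma is known; the comparison (iii) is the one used in \cite{GR}.

\begin{elem}\label{lem-metric}
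Let $f,g,g'>0$ and $\kappa\ge1$.
\begin{enumerate}
\item[(i)] If $g\le\kappa g'$, then $\NRM{x}_{g'}^2\le\kappa\NRM{x}_g^2$.
\item[(ii)] If $\Phi$ is a Markov map and $x=x^*$, then $\NRM{\Phi x}_{\Phi g}\le\NRM{x}_g$.
\item[(iii)] If $f\le\kappa g$, then $\NRM{f-g}_g^2\le2\kappa D(f|g)$.
\item[(iv)] $\tau\big(f(\log g'-\log g)\big)\le\SCA{f,g'-g}_g$.
\end{enumerate}
\end{elem}

\begin{eproof}
The quantity $\NRM{x}_g^2$ is decreasing and homogeneous of degree $-1$ in $g$, whence (i). Taylor's formula reads
\begin{equation}\label{eq-taylor}
D(f|g)=\int_0^1(1-u)\NRM{f-g}^2_{g+u(f-g)}\,du.
\end{equation}
Together with (i), it gives (iii). Together with data processing for $f=g+\varepsilon x$, $\varepsilon\to0$, it gives (ii). Statement (iv) is the tangent inequality for the operator concave function $\log$.
\end{eproof}

The following consequence of symmetry is the entropy difference lemma of \cite{GJLL}, in infinitesimal form. We recall its proof.

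\begin{elem}\label{lem-diff}
For $f>0$ and $t>0$, one has $D(f|P_{2t}f)\le t\,I(f)$.
\end{elem}

\begin{eproof}
Let $\omega>0$ with $\tau(\omega)=\tau(f)$. Jensen's inequality and symmetry give
$$
\tau(f\log P_{2s}\omega)\ge\tau(P_sf\,\log P_s\omega).
$$
Hence
$$
D(f|P_{2s}\omega)\le\Ent(f)-\Ent(P_sf)+D(P_sf|P_s\omega)\le\Ent(f)-\Ent(P_sf)+D(f|\omega).
$$
By induction, $D(f|P_{2ms}f)\le m\,(\Ent(f)-\Ent(P_sf))$. Take $m=\lceil t/s\rceil$ and let $s\to0$ along a sequence realizing $I(f)$.
\end{eproof}

We shall also need a formula for Dirichlet forms. Let $K$ be a self-adjoint Markov map, and let $f=\sum_i f_ip_i$ be a finite spectral decomposition. The numbers $m_{ij}=\tau(p_iKp_j)$ are non-negative and symmetric, with $\sum_jm_{ij}=\tau(p_i)$. Therefore
\begin{equation}\label{eq-form}
\tau\big((\id-K)(\varphi(f))\,\chi(f)\big)=\sum_{i<j}m_{ij}\,\big(\varphi(f_i)-\varphi(f_j)\big)\big(\chi(f_i)-\chi(f_j)\big).
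\end{equation}

\subsection{A measure-capacity condition}

For a non-zero projection $p\in M_r\otimes\cM$, put
$$
Cap(p)=\inf\{I(f);\ f>0,\ f\ge p,\ \tau(f)\le3\tau(p)\}.
$$
The next statement is modelled on the necessary condition of \cite[Theorem 2.1]{CGG}. The measure of a set is replaced by $\tau(p)$ outside the logarithm and by the operator norm of $Ep$ inside it.

\begin{eprop}\label{prop-cap}
For every non-zero projection $p\in M_r\otimes\cM$,
$$
\alpha_r\,\tau(p)\log\frac1{9\NRM{Ep}_\infty}\le Cap(p).
$$
Assume moreover that $P_t=e^{-t(\id-K)}$ for a self-adjoint Markov map $K$, and that $q\ge p$ is a projection such that $\tau((1-q)Kp)=0$. Then
\begin{equation}\label{eq-cap}
\alpha_r\log\frac1{9\NRM{Ep}_\infty}\le1+\log\frac{\tau(q)}{\tau(p)}+\log\log\frac e{\tau(p)}.
\end{equation}
\end{eprop}

\begin{eproof}
Write $\mu=\NRM{Ep}_\infty$. We may assume $9\mu\le1$. Let $f$ be admissible for $Cap(p)$, and set
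$$
b=\tau(pf)\ge\tau(p),\qquad c=\tau(p\,Ef)=\tau(f\,Ep)\le3\mu\,\tau(p).
$$
Data processing onto the algebra generated by $p$ gives
$$
\Ent(f)\ge b\log\frac bc-b+c\ge b\log\frac1{3e\mu}\ge\tau(p)\log\frac1{9\mu}.
$$
This is the first statement.

For the second one, take
$$
f=p+\delta(q-p)+\delta\tau(p)(1-q),\qquad\delta=\frac{\tau(p)}{\tau(q)\log(e/\tau(p))}\le1.
$$
This element is admissible. In \eqref{eq-form}, the weight between $p$ and $1-q$ vanishes. Hence
$$
I(f)\le\tau(p)\log\frac1\delta+\tau(q)\,\delta\log\frac1{\tau(p)}\le\tau(p)\Big(1+\log\frac1\delta\Big),
$$
and \eqref{eq-cap} follows.
\end{eproof}

\section{Complete inequalities and scalar inequalities}\label{sec-link}

In this section $f>0$ belongs to $M_r\otimes\cM$ and $\sigma=Ef$. We choose the basis of $\dC^r$ so that $\sigma$ is diagonal. Then $\NRM{x}_\sigma^2$ is a linear combination, with positive coefficients, of the squared $L^2$ norms of the entries $x_{ab}\in\cM$. Consequently
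\begin{equation}\label{eq-gap}
\NRM{P_t(x-Ex)}_\sigma\le e^{-\lambda t}\NRM{x}_\sigma.
\end{equation}

\subsection{Link with the Poincar\'e inequality}

For diffusions, a spectral gap gives a weak logarithmic Sobolev inequality with a logarithmic function \cite{CGG}, and an inequality restricted to bounded densities \cite{CG}. The method of \cite{GJLL} shows that both facts survive at the complete level.

\begin{eprop}\label{prop-poinc}
If $\lambda>0$, then {\bf CWLSI} holds with $\beta(s)=\log(1/s)/(2\lambda)$. Moreover, if $f\le\kappa Ef$, then
$$
\lambda\,\Ent(f)\le\log(4\kappa)\,I(f).
$$
\end{eprop}

\begin{eproof}
By Lemma~\ref{lem-diff}, Lemma~\ref{lem-metric}(iv) and \eqref{eq-gap},
\begin{align*}
\Ent(f)&=D(f|P_{2t}f)+\tau\big(f(\log P_{2t}f-\log\sigma)\big)\\
&\le t\,I(f)+\SCA{f-\sigma,P_{2t}(f-\sigma)}_\sigma\\
&\le t\,I(f)+e^{-2\lambda t}\NRM{f-\sigma}_\sigma^2.
\end{align*}
If $f\le\kappa\sigma$, then $\NRM{f-\sigma}_\sigma^2\le\SCA{f,f}_\sigma\le\kappa\tau(f)$. The choice $e^{-2\lambda t}=s$ gives the first statement. For the second one, use Lemma~\ref{lem-metric}(iii) and choose $e^{-2\lambda t}=1/(4\kappa)$.
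\end{eproof}

\subsection{Link with the scalar modified inequality}

\begin{ethm}\label{thm-lower}
For every symmetric semigroup and every $r\ge1$,
$$
\alpha_r\ge\frac{\alpha}{35+4\log r}.
$$
\end{ethm}

The scalar inequality controls the diagonal of $f$, and the spectral gap controls the off-diagonal part where the diagonal is not too large. The following truncation lemma separates these two regimes.

Let $g=\mathrm{diag}(f_{11},\dots,f_{rr})$ and $y=f-g$. Since $g$ is an average of $r$ unitary conjugates of $f$, one of which is $f$ itself, we have $f\le rg$. We also have
\begin{equation}\label{eq-chain}
Eg=\sigma,\qquad Ey=0,\qquad\Ent(f)=D(f|g)+\Ent(g).
\end{equation}

\begin{elem}\label{lem-trunc}
One has $\NRM{y}_g^2\le2r\,\Ent(f)$. Moreover $y=y^\flat+y^\sharp$, with $y^\flat$ and $y^\sharp$ self-adjoint and
$$
\NRM{y^\flat}_\sigma^2\le256\,r\,\Ent(f),\qquad\NRM{y^\sharp}_g^2\le r\,\Ent(g).
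$$
\end{elem}

\begin{eproof}
The first bound follows from Lemma~\ref{lem-metric}(iii) and \eqref{eq-chain}.

The elements $\sigma$ and $g$ commute. Put $h=\sigma^{-1}g$, and let $p$ be the spectral projection of $h$ on $(e^2,+\infty)$. It is diagonal, and it commutes with $\sigma$ and $g$. We have $\Ent(g)=\tau(\sigma(h\log h-h+1))$, and $v\log v-v+1\ge\frac12v\log v$ for $v\ge e^2$. Therefore
\begin{equation}\label{eq-tail}
2\tau(pg)\le\tau(pg\log h)\le2\,\Ent(g).
\end{equation}

Set $y^\sharp=pyp=pfp-pg$ and $y^\flat=y-y^\sharp$. Since $\SCA{pg,x}_g=\tau(px)$ and $0\le pfp\le r\,pg$,
$$
\NRM{y^\sharp}_g^2=\SCA{pfp,pfp}_g-\tau(pg)\le r\,\tau(pg)\le r\,\Ent(g).
$$

Next, let $z=y(1-p)$. The decomposition $y^\flat=z+(pz)^*$ is orthogonal for $\SCA{\cdot,\cdot}_\sigma$, so that $\NRM{y^\flat}_\sigma^2\le2\NRM{z}_\sigma^2$. In the same way $\NRM{z}_g\le\NRM{y}_g$. The commuting operators $R_u=(\sigma+u)^{-1}$ and $S_u=(g+u)^{-1}$ satisfy
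$$
(1-p)R_u\le e^2S_u,\qquad p(R_u-S_u)\ge0,\qquad R_u\le e^2S_u+p(R_u-S_u).
$$
Also $R_u\le\sigma^{-1}$ and $\int_0^\infty(R_u-S_u)\,du=\log h$. It follows that
$$
\NRM{z}_\sigma^2=\int_0^\infty\tau\big(z^*R_uz\,(1-p)R_u\big)\,du\le e^4\NRM{z}_g^2+\tau\big((p\log h)\,z\sigma^{-1}z^*\big).
$$
Now $pz=pf(1-p)$, and $f\le rg$ implies $fg^{-1}f\le rf$. Hence
$$
pz\sigma^{-1}z^*p=pf(1-p)\sigma^{-1}fp\le e^2\,pfg^{-1}fp\le e^2r\,pfp.
$$
As $p\log h$ is diagonal, $\tau((p\log h)f)=\tau(pg\log h)$. Using \eqref{eq-tail}, we obtain
$$
\NRM{y^\flat}_\sigma^2\le4(e^4+e^2)\,r\,\Ent(f)\le256\,r\,\Ent(f),
$$
which completes the proof.
\end{eproof}

\noindent\emph{\textbf{Proof of Theorem~\ref{thm-lower}}}\\$\lhd$~
We may assume $\alpha>0$. Write $f_t=P_tf$, $g_t=P_tg$ and $y_t=P_ty$, so that $g_t$ is the diagonal of $f_t$. The scalar inequality, applied to each diagonal entry, gives $\Ent(g_t)\le e^{-\alpha t}\Ent(g)$. Since $D(f_t|g_t)\le D(f|g)$, identity \eqref{eq-chain} shows that
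$$
\Ent(f)-\Ent(f_t)\ge(1-e^{-\alpha t})\,\Ent(g).
$$
Thus
\begin{equation}\label{eq-diag}
\alpha\,\Ent(g)\le I(f).
\end{equation}

Fix $t>0$ and introduce the diagonal element $\gamma=(\sigma+g+g_{2t})/3$. We decompose
$$
\Ent(f)=D(f|f_{2t})+\tau\big(f(\log f_{2t}-\log\gamma)\big)+\tau\big(g(\log\gamma-\log\sigma)\big).
$$
The first term is at most $tI(f)$, by Lemma~\ref{lem-diff}. The last one equals $\Ent(g)-D(g|\gamma)\le\Ent(g)$. For the middle one we use Lemma~\ref{lem-metric}(iv). Diagonal and off-diagonal matrices are orthogonal for $\SCA{\cdot,\cdot}_\gamma$, and $\SCA{\gamma,g_{2t}-\gamma}_\gamma=0$. We get
\begin{equation}\label{eq-split}
\Ent(f)\le t\,I(f)+\Ent(g)+\SCA{g-\gamma,g_{2t}-\gamma}_\gamma+\SCA{y,y_{2t}}_\gamma.
\end{equation}

Consider the diagonal scalar product. As $\gamma$ is the mean of $\sigma$, $g$ and $g_{2t}$,
$$
D(\sigma|\gamma)+D(g|\gamma)+D(g_{2t}|\gamma)+3D(\gamma|\sigma)=\Ent(g)+\Ent(g_{2t}).
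$$
Lemma~\ref{lem-metric}(iii) with $\kappa=3$ then yields
\begin{equation}\label{eq-dd}
\SCA{g-\gamma,g_{2t}-\gamma}_\gamma\le3\big(D(g|\gamma)+D(g_{2t}|\gamma)\big)\le6\,\Ent(g).
\end{equation}

For the off-diagonal one we truncate at time $t$, when the diagonal entropy is already small. Let $y_t=y^\flat+y^\sharp$ be given by Lemma~\ref{lem-trunc} applied to $f_t$. Since $Ey^\flat=-Ey^\sharp$,
$$
y_{2t}=P_t(y^\flat-Ey^\flat)-Ey^\sharp+P_ty^\sharp.
$$
We use Lemma~\ref{lem-metric}(i), then \eqref{eq-gap} and Lemma~\ref{lem-metric}(ii), and finally $\lambda\ge\alpha/2$:
\begin{align*}
\NRM{y_{2t}}_\gamma&\le\sqrt3\,\Big(\NRM{P_t(y^\flat-Ey^\flat)}_\sigma+\NRM{Ey^\sharp}_\sigma+\NRM{P_ty^\sharp}_{g_{2t}}\Big)\\
&\le\sqrt3\,\Big(e^{-\lambda t}\NRM{y^\flat}_\sigma+2\NRM{y^\sharp}_{g_t}\Big)\\
&\le18\,e^{-\alpha t/2}\sqrt{3r\,\Ent(f)}.
\end{align*}
On the other hand, $\NRM{y}_\gamma^2\le3\NRM{y}_g^2\le6r\,\Ent(f)$. Hence
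$$
\SCA{y,y_{2t}}_\gamma\le77\,r\,e^{-\alpha t/2}\,\Ent(f).
$$

Choose $t=(2/\alpha)\log(154r)$, so that the last bound is $\frac12\Ent(f)$. Then \eqref{eq-split}, \eqref{eq-dd} and \eqref{eq-diag} give
$$
\Ent(f)\le\frac{4\log(154r)+14}{\alpha}\,I(f)\le\frac{35+4\log r}{\alpha}\,I(f),
$$
which is the announced inequality.~$\rhd$

\section{Convergence of a semigroup on the free group}\label{sec-free}

\subsection{Construction of the semigroup}

For $r\ge2$ let $k_r=\lceil8\log r\rceil\le10\log r$. The unit sphere of $\dR^{k_r}$ contains $r$ points at mutual distances at least $1$. Indeed, the caps $\{x;\ x\cdot v>1/2\}$ centred at the points $v$ of a maximal such family cover the sphere, and each of them has normalized measure at most $e^{-k_r/8}$ \cite[Lemma 2.2]{Ball}.

Choose such points $(v_i)_{i\in B_r}$, with disjoint index sets $B_r$ of cardinality $r$. We view all of them in the Hilbert sum $H=\bigoplus_r\dR^{k_r}$. Thus $|v_i|=1$, and $|v_i-v_j|\ge1$ for all $i\ne j$ in $B=\bigcup_rB_r$.

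Let $\Gamma$ be the free group with generators $(s_i)_{i\in B}$. Let $\cM=L(\Gamma)$ be its von Neumann algebra, generated by the left translations $U_w$, with $\tau(U_w)=0$ for $w\ne1$. Let $\pi$ be the action of $\Gamma$ by left translation on $\ell^2(\Gamma;H)$. By freeness there is a unique map $b:\Gamma\to\ell^2(\Gamma;H)$ such that
$$
b(ww')=b(w)+\pi(w)b(w'),\qquad b(s_i)=\delta_1\otimes v_i.
$$
Set $\psi(w)=\NRM{b(w)}^2$. Since $\psi(w^{-1}w')=\NRM{b(w)-b(w')}^2$, the function $e^{-t\psi}$ is symmetric and positive definite by Schoenberg's theorem. Hence
\begin{equation}\label{eq-semi}
P_tU_w=e^{-t\psi(w)}U_w
\end{equation}
defines a symmetric semigroup.

\begin{elem}\label{lem-length}
Let $|w|$ be the word length. Then $\frac12|w|\le\psi(w)\le2|w|$ and $\psi(s_i^{-1}s_j)=|v_i-v_j|^2$. The spectral gap is $\lambda=1$.
\end{elem}

\begin{eproof}
Let $w_0=1,w_1,\dots,w_\ell=w$ be the prefixes of the reduced word $w$; they are distinct. The $m$-th letter contributes to $b(w)$ the term $\delta_{w_{m-1}}\otimes v_i$ if it is $s_i$, and the term $-\delta_{w_m}\otimes v_i$ if it is $s_i^{-1}$.

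Two letters contribute at the same point only when they form a subword $s_i^{-1}s_j$, and then $i\ne j$. Such a pair adds $|v_i-v_j|^2\in[1,4]$ to $\psi(w)$, and every other letter adds $1$. All the statements follow.
\end{eproof}

\subsection{Rate of convergence in the scalar case}

We need an elementary, non-sharp form of the uniform smoothness of $L^4$ (see \cite{RX} for sharp results of this type). It will serve again in the next section.

\begin{elem}\label{lem-four}
Let $\mathrm{tr}$ be a finite trace, not necessarily normalized. If $\mathrm{tr}(X^*XX^*Y)=0$, then
$$
\NRM{X+Y}_4^2\le\NRM{X}_4^2+4\NRM{Y}_4^2.
$$
\end{elem}

\begin{eproof}
Put $a=\NRM{X}_4$ and $b=\NRM{Y}_4$. In the expansion of $\NRM{X+Y}_4^4$, the terms of degree one in $Y$ vanish. By H\"older's inequality, the others add up to at most
$$
a^4+6a^2b^2+4ab^3+b^4\le a^4+8a^2b^2+3b^4\le(a^2+4b^2)^2,
$$
as required.
\end{eproof}

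Let $\cE(x)=\lim_{t\downarrow0}t^{-1}\tau(x^*(x-P_tx))\in[0,+\infty]$ be the Dirichlet form.

\begin{eprop}\label{prop-freescalar}
The semigroup \eqref{eq-semi} is bounded from $L^2$ to $L^\infty$ for every $t>0$. It satisfies Gross's inequality
$$
\Ent(x^2)\le12\,\cE(x)\qquad\text{for all }x\ge0\text{ in }\cM,
$$
and $\alpha\ge1/3$.
\end{eprop}

\begin{eproof}
The route is classical (compare \cite{Biane,OZ}). Haagerup's inequality \cite{Haa} states that $\NRM{x}_\infty\le(\ell+1)\NRM{x}_2$ for every linear combination $x$ of the $U_w$ with $|w|=\ell$. The constant does not depend on the number of generators. With Lemma~\ref{lem-length} and the Cauchy--Schwarz inequality, it gives
$$
\NRM{P_tx-\tau(x)}_\infty^2\le\Big(\sum_{\ell\ge1}(\ell+1)^2e^{-t\ell}\Big)\NRM{x-\tau(x)}_2^2.
$$
This proves the first statement.

For $t=3$ the sum is less than $1/4$. Lemma~\ref{lem-four} with $X=\tau(x)1$ thus shows that $\NRM{P_3x}_4\le\NRM{x}_2$. The semigroup is unitary on $L^2$ at imaginary times, so Stein's interpolation theorem gives
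$$
\NRM{P_tx}_q\le\NRM{x}_2,\qquad\frac1q=\frac12-\frac t{12},\qquad0\le t\le3.
$$
For non-zero $y\ge0$, Jensen's inequality gives
$$
\log\frac{\NRM{y}_q}{\NRM{y}_2}\ge\Big(\frac12-\frac1q\Big)\frac{\Ent(y^2)}{\NRM{y}_2^2}.
$$
With $y=P_tx$ we obtain
$$
\Ent\big((P_tx)^2\big)\le\frac{12}t\,\NRM{P_tx}_2^2\,\log\frac{\NRM{x}_2}{\NRM{P_tx}_2}.
$$
Gross's inequality follows as $t\to0$.

Finally, let $f>0$ and $f_t=P_tf$. The curve $t\mapsto f_t$ is differentiable in $L^2$ for $t>0$, and it is bounded below by a positive constant. By \eqref{eq-taylor}, $D(f_{t+s}|f_t)=O(s^2)$. So $\Ent(f_t)$ is differentiable, and
$$
-\frac d{dt}\Ent(f_t)=\lim_{s\downarrow0}\frac1s\,\tau\big((f_t-P_sf_t)\log f_t\big)\ge4\,\cE\big(\sqrt{f_t}\big)\ge\frac13\,\Ent(f_t).
$$
For the first inequality we applied \eqref{eq-form} with $K=P_s$ to approximations of $f_t$ with finite spectrum, together with $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$.
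\end{eproof}

\subsection{Rate of convergence in the matrix-valued case}

The previous proof only used the separation of the vectors $v_i$. A matrix-valued density can detect that $r$ of them lie in a space of dimension $O(\log r)$.

\begin{ethm}\label{thm-free}
For the semigroup \eqref{eq-semi} the following statements hold.
\begin{enumerate}
\item For all $r\ge2$,
$$
\frac1{105+12\log r}\le\alpha_r\le\frac{21}{\log r}.
$$
\item For every fixed $t>0$, the supremum of $\Ent(P_tf)/\Ent(f)$, over all $r$ and all $f\ge0$ in $M_r\otimes\cM$ with $\Ent(f)>0$, is equal to $1$.
\item {\bf CWLSI} holds with $\beta(s)=\frac12\log(1/s)$. Any function for which it holds satisfies $\beta(s)\ge\frac1{30}\log(1/s)$ for $s\le e^{-11}$.
\end{enumerate}
\end{ethm}

\begin{eproof}
The lower bound on $\alpha_r$ and the validity of {\bf CWLSI} follow from Theorem~\ref{thm-lower} and Proposition~\ref{prop-poinc}.

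For the other bounds we use the standard passage from Fourier multipliers to Schur multipliers \cite{BF}. Index the basis of $\dC^r$ by $B_r$, and set
$$
f=\sum_{i,j\in B_r}e_{ij}\otimes U_{s_i^{-1}s_j},\qquad W=\sum_{i\in B_r}e_{ii}\otimes U_{s_i},\qquad G_t=\big(e^{-t|v_i-v_j|^2}\big)_{i,j\in B_r}.
$$
Then $W$ is unitary and $P_tf=W^*(G_t\otimes1)W$. In particular $f/r$ is a projection. Moreover $Ef=1$. If $S(\rho)=-\Tr(\rho\log\rho)$ denotes the von Neumann entropy, we thus have
$$
\Ent(f)=\log r,\qquad\Ent(P_tf)=\log r-S(G_t/r).
$$

Write $k=k_r$. The matrix $G_t$ is the Gram matrix of the unit vectors
$$
\xi_i=e^{-t}\bigoplus_{m\ge0}\frac{(2t)^{m/2}}{\sqrt{m!}}\,v_i^{\otimes m}
$$
in the symmetric Fock space over $\dC^k$. Hence $G_t/r$ has the same non-zero eigenvalues as $\rho=r^{-1}\sum_i\xi_i\xi_i^*$.

Let $\mathcal N$ be the number operator, equal to $m$ on tensors of degree $m$. Then $\Tr(\rho\mathcal N)=2t$, and $\Tr\,e^{-u\mathcal N}=(1-e^{-u})^{-k}$ for $u>0$. The Gibbs variational principle gives $S(\rho)\le u\Tr(\rho\mathcal N)+\log\Tr\,e^{-u\mathcal N}$, that is,
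\begin{equation}\label{eq-slow}
\Ent(P_tf)\ge\log r-2tu+k\log(1-e^{-u})\qquad\text{for all }u>0.
\end{equation}

With $u=\log(1+k)$, the right-hand side is at least $\log r-2t\log(1+k)-1$. Letting $r\to\infty$ proves the second statement.

Now take $u=4$ and $t_r=(\log r)/40$. Since $-\log(1-e^{-4})\le1/50$ and $k\le10\log r$, inequality \eqref{eq-slow} becomes
\begin{equation}\label{eq-half}
\Ent(P_{t_r}f)\ge\frac35\log r.
\end{equation}
Hence $\alpha_r\le\log(5/3)/t_r\le21/\log r$.

Assume finally that {\bf CWLSI} holds with a function $\beta$. The condition $f\le r\,Ef$ is preserved by the semigroup. Gronwall's lemma, applied to $f+\varepsilon$ with $\varepsilon\to0$, gives
$$
\Ent(P_tf)\le e^{-t/\beta(s)}\log r+sr.
$$
For $s\le e^{-11}$ choose $r=\lfloor1/s\rfloor$, so that $sr\le1\le\frac1{10}\log r$. Then \eqref{eq-half} forces $e^{-t_r/\beta(s)}\ge1/2$. Therefore $\beta(s)\ge\log r/(40\log2)\ge\frac1{30}\log(1/s)$.
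\end{eproof}

\section{Convergence to equilibrium on matrix algebras}\label{sec-mat}

The previous semigroup does not restrict to suitable finite-dimensional subalgebras, so a different construction is needed for matrices. We use a system of particles, most of which are removed at once. This contracts the entropy of every state. It barely affects, however, the correlation with an idle system which holds a few particles indistinguishable from the others. The fact that a channel may erase all states while keeping correlations with a reference system was exhibited in \cite{HLSW}. Here we need it to keep almost all of the correlation.

\subsection{Entropy contraction for the loss of particles}

Let $e_0,e_1$ be the basis of $\dC^2$, representing an empty and an occupied site. Put
$$
\nu=2^{-16},\qquad\theta=\frac1{2(1-\nu)},
$$
$$
a=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad d=\begin{pmatrix}\sqrt\theta&0\\0&1\end{pmatrix},\qquad\varrho=\begin{pmatrix}1-\nu&0\\0&\nu\end{pmatrix}.
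$$
The map
$$
\Phi_0(x)=dxd+(1-\theta)axa^*=\begin{pmatrix}\theta x_{00}+(1-\theta)x_{11}&\sqrt\theta\,x_{01}\\ \sqrt\theta\,x_{10}&x_{11}\end{pmatrix}
$$
is unital and completely positive, and $\Tr(\varrho\,\Phi_0(x))=\frac12\Tr\,x$. It is the amplitude damping channel, written for densities with respect to the input state $\frac12\,1$ and the output state $\varrho$.

Decompose $(\dC^2)^{\otimes N}=\bigoplus_{m=0}^NH_m$ according to the number $m$ of occupied sites. Let $\cA$ be the algebra of operators preserving each $H_m$. Since $\varrho^{\otimes N}$ is scalar on each $H_m$, both
$$
\tau_1(x)=2^{-N}\Tr\,x\qquad\text{and}\qquad\tau_2(x)=\Tr(\varrho^{\otimes N}x)
$$
are tracial states on $\cA$. We write $\Ent_1$ and $\Ent_2$ for the corresponding entropies.

For $J\subset\{1,\dots,N\}$, let $a_J$ be the product of the copies of $a$ acting at the sites of $J$. These operators commute. Since $ad=a$, the map $\Phi=\Phi_0^{\otimes N}$ can be written
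\begin{equation}\label{eq-kraus}
\Phi(x)=\sum_{F\subset\{1,\dots,N\}}L_FxL_F^*,\qquad L_F=(1-\theta)^{|F|/2}\,a_F\,d^{\otimes N}.
\end{equation}
The operator $L_F$ maps $H_m$ into $H_{m-|F|}$. So $\Phi$ restricts to a Markov map from $(\cA,\tau_1)$ to $(\cA,\tau_2)$. Its adjoint $\Phi^*$, defined by $\tau_1(x\,\Phi^*y)=\tau_2(\Phi(x)y)$, is a Markov map in the other direction.

\begin{elem}\label{lem-sdpi}
For all $N$ and all $x\ge0$ in $\cA$,
$$
\Ent_2(\Phi x)\le\frac23\,\Ent_1(x),\qquad\Ent_1(\Phi^*x)\le\frac12\,\Ent_2(x).
$$
\end{elem}

\begin{eproof}
Let $T(x)=\varrho^{1/8}\Phi_0(x)\varrho^{1/8}$, and denote by $\NRM{\cdot}_{S_4}$ the Schatten norm defined with $\Tr$. We first prove, by Bonami's induction \cite{Bon} (see \cite{TPK} for related quantum estimates), that
\begin{equation}\label{eq-24}
\NRM{T^{\otimes N}x}_{S_4}^2\le2^{-N}\Tr(x^*x)\qquad\text{for all }x\in M_2^{\otimes N}.
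\end{equation}

The case $N=0$ is trivial. The matrices
$$
b_0=1,\qquad b_1=\mathrm{diag}(-1,1),\qquad b_2=\sqrt2\,a,\qquad b_3=\sqrt2\,a^*
$$
are orthonormal for $\frac12\Tr$. A direct computation gives $Tb_0=\varrho^{1/4}$ and
$$
\NRM{Tb_1}_{S_4}^4=\nu+\frac{\nu^4}{(1-\nu)^3}\le2\nu,\qquad\NRM{Tb_2}_{S_4}^2=\NRM{Tb_3}_{S_4}^2=\frac{\nu^{1/4}}{(1-\nu)^{3/4}}\le\frac1{15}.
$$
In particular $\sum_{i=1}^3\NRM{Tb_i}_{S_4}^2\le1/4$.

Write $x=\sum_{i=0}^3b_i\otimes x_i$ and $X_i=T^{\otimes(N-1)}x_i$. Then $T^{\otimes N}x=X+Y$, where
$$
X=\varrho^{1/4}\otimes X_0,\qquad Y=\sum_{i=1}^3Tb_i\otimes X_i.
$$
For $i\ge1$ we have $\Tr(\varrho^{3/4}\,Tb_i)=\frac12\Tr\,b_i=0$, so that $\Tr(X^*XX^*Y)=0$. Lemma~\ref{lem-four}, followed by the triangle and Cauchy--Schwarz inequalities, gives
$$
\NRM{T^{\otimes N}x}_{S_4}^2\le\NRM{X_0}_{S_4}^2+4\NRM{Y}_{S_4}^2\le\sum_{i=0}^3\NRM{X_i}_{S_4}^2.
$$
The induction hypothesis now proves \eqref{eq-24}.

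If $x\in\cA$, then $\Phi x$ commutes with $\varrho^{\otimes N}$. So \eqref{eq-24} says that $\Phi$ is a contraction from $L^2(\cA,\tau_1)$ to $L^4(\cA,\tau_2)$. By duality, $\Phi^*$ is a contraction from $L^{4/3}$ to $L^2$. Both maps are contractions on $L^1$. By interpolation, for $\varepsilon\in(0,1)$ they are contractions from $L^p$ to $L^q$, where
$$
\Big(1-\frac1p,\ 1-\frac1q\Big)=\Big(\frac\varepsilon2,\frac{3\varepsilon}4\Big)\ \text{ for }\Phi,\qquad\Big(1-\frac1p,\ 1-\frac1q\Big)=\Big(\frac\varepsilon4,\frac\varepsilon2\Big)\ \text{ for }\Phi^*.
$$
For $x\ge0$ of trace $1$, one has $\log\NRM{x}_p=(1-1/p)\Ent(x)+o(p-1)$. Letting $\varepsilon\to0$ gives both inequalities.
\end{eproof}

\subsection{An invariant projection}

\begin{elem}\label{lem-proj}
Let $1\le j\le N/2$ and $r=\binom Nj$. There is a projection $\Pi\in M_r\otimes\cA$ such that the range of $\Phi(\Pi)$ is contained in that of $\Pi$, the matrix $(\id\otimes\tau_1)(\Pi)$ is scalar, and, for the normalized traces,
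$$
\frac1{2r}\le\tau_1(\Pi)\le\frac1r,\qquad\tau_2(\Pi)\le\frac{\nu^{-j}}r.
$$
\end{elem}

\begin{eproof}
Index the basis of $\dC^r$ by the subsets $J$ of cardinality $j$. Let $\Pi$ be the projection onto the range of
$$
V:(\dC^2)^{\otimes N}\to\dC^r\otimes(\dC^2)^{\otimes N},\qquad V\xi=\sum_{|J|=j}e_J\otimes a_J\xi.
$$
This operator maps $H_m$ into $\dC^r\otimes H_{m-j}$, and $V^*V=\binom mj$ on $H_m$. If $Q_m$ is the projection onto $H_m$, the entries of $\Pi$ are therefore
$$
\Pi_{JJ'}=\sum_{m\ge j}\binom mj^{-1}a_JQ_ma_{J'}^*\in\cA.
$$
The trace of $a_JQ_ma_{J'}^*$ is $0$ if $J\ne J'$, and $\binom{N-j}{m-j}$ if $J=J'$. Hence $(\id\otimes\tau_1)(\Pi)$ is scalar.

Since $da=\sqrt\theta\,ad$, we have $L_Fa_J=\theta^{j/2}a_JL_F$. The factor does not depend on $J$, so that
$$
(1\otimes L_F)\,V=\theta^{j/2}\,VL_F.
$$
Thus each $1\otimes L_F$ preserves the range of $\Pi$. The statement on $\Phi(\Pi)$ follows from \eqref{eq-kraus}.

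Finally, $\Pi$ has rank $\binom Nm$ on $\dC^r\otimes H_{m-j}$ for $j\le m\le N$, and it vanishes on the other sectors. Hence
$$
\tau_1(\Pi)=\frac1r\sum_{m\ge j}\binom Nm2^{-N},\qquad\tau_2(\Pi)=\frac1r\sum_{m\ge j}\binom Nm\nu^{m-j}(1-\nu)^{N-m+j}.
$$
The first sum lies in $[1/2,1]$ because $j\le N/2$, and the second one is at most $\nu^{-j}$.
\end{eproof}

\subsection{The associated semigroup}

Let $n=2^{16N+1}$, and equip $\cA\oplus\cA$ with the trace $\tau(x,y)=\frac12(\tau_1(x)+\tau_2(y))$. The trace of every minimal projection is an integer multiple of $1/n$. So this algebra embeds in $M_n$, with the same unit and the same normalized trace. Let $E_0$ be the trace-preserving conditional expectation of $M_n$ onto it, and define
\begin{equation}\label{eq-K}
K_0(x,y)=(\Phi^*y,\Phi x),\qquad K=K_0E_0,\qquad P_t=e^{-t(\id-K)}.
\end{equation}
Then $K$ is a self-adjoint Markov map, and $(P_t)$ is a symmetric semigroup on $M_n$.

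\begin{ethm}\label{thm-mat}
There is a universal constant $C$ such that, for all $N\ge4$, the semigroup \eqref{eq-K} satisfies
$$
\alpha\ge\frac13,\qquad\alpha_c\le\frac C{\log\log n},\qquad\alpha_N\le C\,\frac{\log\log N}{\log N}.
$$
\end{ethm}

\begin{eproof}
We start with the scalar inequality. Let $f>0$ in $M_n$ with $\tau(f)=1$, and write $E_0f=(x,y)$. Then $\tau_1(x)=1+z$ and $\tau_2(y)=1-z$ for some $z\in(-1,1)$. Put
$$
h=\tfrac12\big((1+z)\log(1+z)+(1-z)\log(1-z)\big)\le z^2.
$$
We have
$$
\Ent(f)\ge\Ent(E_0f)=h+\tfrac12\big(\Ent_1(x)+\Ent_2(y)\big).
$$
Hence, by Lemma~\ref{lem-sdpi},
$$
\Ent(Kf)=h+\tfrac12\big(\Ent_1(\Phi^*y)+\Ent_2(\Phi x)\big)\le h+\tfrac23\big(\Ent(f)-h\big).
$$
The map $K$ exchanges the masses of the two summands. Data processing onto the algebra generated by $(1,0)$ therefore gives
$$
D(Kf|f)\ge z\log\frac{1+z}{1-z}\ge h.
$$
As in the classical comparison of discrete and continuous time (see \cite{CCGP}), we conclude that
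$$
I(f)=\Ent(f)-\Ent(Kf)+D(Kf|f)\ge\tfrac13\big(\Ent(f)-h\big)+h\ge\tfrac13\,\Ent(f).
$$

For the upper bounds we apply Proposition~\ref{prop-cap} to $p=(\Pi,0)$ and $q=(\Pi,\Pi)$, where $\Pi$ is given by Lemma~\ref{lem-proj}. Since $Kp=(0,\Phi(\Pi))$, we have $\tau((1-q)Kp)=0$. Moreover
$$
\frac1{4r}\le\tau(p)=\NRM{Ep}_\infty\le\frac1{2r},\qquad\tau(q)\le\frac{\nu^{-j}}r.
$$
As $\log(1/\nu)\le12$, inequality \eqref{eq-cap} gives
$$
\alpha_r\log\frac{2r}9\le3+12j+\log\log(11r),\qquad r=\binom Nj.
$$

Because $\alpha_r\le2\lambda\le4$, it is enough to consider large $N$. The choice $j=1$ gives the bound on $\alpha_N$. For $j=\lfloor\sqrt N\rfloor$ we have $N^{j/2}\le r\le2^N$. The right-hand side is then $O(j)$, while $\log r\ge\frac j2\log N$. Hence $\alpha_c\le\alpha_r=O(1/\log N)$, and $\log N$ is of order $\log\log n$.
\end{eproof}

Theorem~\ref{thm-main} now follows from Theorem~\ref{thm-lower}, Proposition~\ref{prop-freescalar}, and Theorems~\ref{thm-free} and~\ref{thm-mat}.

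\begin{erem}
The bound on $\alpha_N$ shows that Theorem~\ref{thm-lower} is optimal on matrix algebras too, up to a factor $\log\log r$. The dependence on $n$ is less precisely known. One always has $f\le n^2Ef$ in $M_r\otimes M_n$, so Proposition~\ref{prop-poinc} recovers the bound $\alpha/\alpha_c=O(\log n)$ of \cite{GJLL}. We do not know where the worst ratio lies between $\log\log n$ and $\log n$.
\end{erem}

\section{Stability properties}

\subsection{Tensorization}

For a non-ergodic semigroup, the modified logarithmic Sobolev inequality is stated with the entropy relative to the conditional expectation onto the fixed points. The identity semigroup then satisfies it with every constant, and $\alpha_r$ is the constant of the product $\id_{M_r}\otimes P_t$. Theorem~\ref{thm-mat} therefore excludes any inequality
$$
\alpha(P'\otimes P)\ge c\,\min\big(\alpha(P'),\alpha(P)\big)
$$
with a universal $c>0$ for symmetric semigroups on matrix algebras. Our examples do not decide whether such an inequality holds when both factors are required to be ergodic.

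\subsection{Perturbation}

Gross's inequality and the Poincar\'e inequality persist when the Dirichlet form is replaced by a comparable one. This is false for {\bf CMLSI}. Indeed, the semigroup $U_w\mapsto e^{-t|w|}U_w$ on a free group satisfies {\bf CMLSI} with a constant independent of the number of generators \cite{BGJ2,WZ}. If $\cE_0$ is its Dirichlet form, Lemma~\ref{lem-length} gives $\frac12\cE_0\le\cE\le2\cE_0$. Yet on the subgroup generated by $(s_i)_{i\in B_r}$, the proof of Theorem~\ref{thm-free} shows that the complete constant of $\cE$ is at most $21/\log r$.

\end{document}
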